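# Lovász's bounded-degree conjecture on Hom complexes is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász conjectured that if $\mathrm{Hom}(T,H)$ is empty or $k$-connected for every graph $T$ of maximum degree at most $d$, then $\chi(H)\ge d+k+2$. We disprove this for every $d\ge3$ and $k\ge1$. The error can be linear in $d$: for large $d$ and all $k\ge 4d$ there are examples with $\chi(H)\le k+\frac{191}{192}d+5$. We also prove an analogue of Brooks' theorem for the connectivity of colouring complexes.

## 1. Introduction

Graphs are finite and simple. The cells of $\mathrm{Hom}(T,H)$ are the maps $\eta$ from $V(T)$ to nonempty subsets of $V(H)$ such that $\eta(x)\times\eta(y)\subseteq E(H)$ for every edge $xy$.

Björner and Lovász conjectured that if $\mathrm{Hom}(T,H)$ is $k$-connected, then $\chi(H)\ge\chi(T)+k+1$. Hoory and Linial [HL] refuted this, so a single test graph need not give the expected bound. Another conjecture of Lovász uses all test graphs of a given degree at once.

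Call $H$ **$(d,k)$-flexible** if it has an edge and $\mathrm{Hom}(T,H)$ is empty or $k$-connected whenever $\Delta(T)\le d$. Let $\mu(d,k)$ be the least chromatic number of such a graph. Čukić and Kozlov [CK] proved that $\mathrm{Hom}(T,K_q)$ is $(q-\Delta(T)-2)$-connected, so $\mu(d,k)\le d+k+2$.

**Conjecture** (Lovász; see [Ko, Conjecture 6.2.7] and [DS, §4.2]). $\mu(d,k)=d+k+2$.

The following was known.

- The case $d=1$ is Lovász's theorem behind the Kneser conjecture [Lo].
- The case $d=2$ follows from the Babson–Kozlov theorem on odd cycles [BK2].
- Brightwell and Winkler [BW] proved $\mu(d,0)\ge d/2+2$.
- Dochtermann and Schultz [DS] proved $\mu(d,k)\ge k+3+\min\{k+1,\lfloor\log_3d\rfloor\}$.

To my knowledge, no upper bound below $d+k+2$ was known. We prove two.

**Theorem A.** If $d\ge3$ and $k\ge1$, then $\mu(d,k)\le d+k+1$.

Thus for $d,k\ge1$ the conjecture holds exactly when $d\le2$. Together with [BK2], Theorem A gives $\mu(3,k)=k+4$ for all $k\ge1$.

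**Theorem B.** If $d\ge256$ and $k\ge4d$, then $\mu(d,k)\le k+\frac{191}{192}d+5$.

So even the weaker bound $\chi(H)\ge k+(1-o(1))d$ is false. The constant is not optimized.

Call a graph **locally bipartite** if it has no odd cycle of length at most 7. For the graphs $H$ constructed in both theorems and $\Delta(T)\le d$, the complex $\mathrm{Hom}(T,H)$ is nonempty exactly when $T$ is locally bipartite.

Theorem A rests on the following improvement of [CK].

**Theorem C.** Let $d\ge3$ and $q\ge d+2$. If $T$ is connected and triangle-free, $\Delta(T)\le d$, and $T\not\cong K_{d+1}\times K_2$, then $\mathrm{Hom}(T,K_q)$ is $(q-d-1)$-connected.

The exception is necessary, by a theorem of Nilakantan and Shukla [NS].

We do not settle the case $k=0$, known as the mobility conjecture [BW, FKM].

**Outline.** Call $K_n\times K_2$ a crown. Large crowns are what limit the connectivity of $\mathrm{Hom}(T,K_q)$ for triangle-free $T$. We build $q$-colourable graphs $H$ whose vertices carry enough local information to restrict the colourings of large crowns, while leaving the topology elsewhere unchanged in the relevant range. For Theorem A it suffices to forbid one coloured pattern. For Theorem B the labels also record extra edges that must be properly coloured. The use of identifiers and local certificates is in the spirit of Häggkvist and Hell [HH].

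## 2. Tools

We identify posets with their order complexes. Comparable order-preserving maps are homotopic. A space is **$j$-acyclic** if its reduced integral homology vanishes in degrees at most $j$. In particular, $(-1)$-acyclic means nonempty.

Since $\mathrm{Hom}(-,H)$ takes disjoint unions to products, we always assume that $T$ is connected and has an edge.

A **multilabelling** of $T$ by a finite set $\Lambda$ assigns a nonempty set $\lambda(x)\subseteq\Lambda$ to each vertex. Multilabellings are the cells of a product of simplices, with $\dim\lambda=\sum_x(|\lambda(x)|-1)$. The **blow-up** $T_\lambda$ has vertices $(x,\ell)$ with $\ell\in\lambda(x)$, and $(x,\ell)\sim(y,\ell')$ if and only if $x\sim y$.

An **$n$-crown** in a graph is a sequence of pairs $(x_1,y_1),\dots,(x_n,y_n)$ such that $x_i\sim y_j$ if and only if $i\ne j$. Its sides are $\{x_i\}$ and $\{y_i\}$. In a triangle-free graph, an $n$-crown with $n\ge3$ is an induced copy of $K_n\times K_2$. A crown in a blow-up of $T$ projects to a crown in $T$.

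**Lemma 1.** Let $f:P\to Q$ be an order-preserving map of finite posets.

(a) If all fibres $f^{-1}(Q_{\le y})$ are $k$-connected, then $f$ induces isomorphisms on homotopy in degrees at most $k$. The analogous statement holds for $k$-acyclic fibres and homology. Both statements also hold with the fibres $f^{-1}(Q_{\ge y})$.

(b) If all joins $Q_{<y}*f^{-1}(Q_{\ge y})$ are $k$-connected and $Q$ is contractible, then $P$ is $k$-connected.

*Proof.* Part (a) is the fibre theorem of Quillen and Björner [Qu, Bj]. For (b) we follow Barmak [Ba]. Order $P\sqcup Q$ by adding the relations $y<x$ for $y\le f(x)$. This poset deformation retracts onto $Q$. Delete the elements of $Q$ from the top down. When $y$ is deleted, its link is the stated join, so the deletion preserves homotopy groups in degrees at most $k$. ∎

For a down-closed set $X$ of multilabellings and lists $L(x)\subseteq\Lambda$, write $X[L]=\{\lambda\in X:\lambda\le L\}$ and $\|L\|=\max_x|L(x)|$.

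**Lemma 2.** There is $J=J(k)$ with the following property. Let $X\ne\emptyset$. Suppose that whenever $\|L\|\le J$ and $X[L]\neq\emptyset$, there is $L'\ge L$ with $\|L'\|\le5\|L\|$ such that $X[L]\hookrightarrow X[L']$ is null-homotopic. Then $X$ is $k$-connected.

*Proof.* Put $j_{-1}=0$, $j_i=5(i+2+3^ij_{i-1})$ and $J=j_k$. We extend the inclusion of the $k$-skeleton over its cone, sending the apex to a vertex of $X$. Inductively, the cone on an $i$-cell $\lambda$ will map into some $X[L_\lambda]$ with $\|L_\lambda\|\le j_i$.

The cell $\lambda$ has at most $3^i$ faces, and $\|\lambda\|\le i+1$. So the boundary of its cone already maps into some $X[L]$ with $\|L\|\le i+2+3^ij_{i-1}$. The hypothesis supplies the extension. ∎

The next lemma turns local rules into a finite target graph. Fix a colour map $c:\Lambda\to[q]$. Let $R_i(\lambda,x)$ be the graph, possibly with loops, formed by the edges
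$$\{\ell\ell':\ \ell\in\lambda(u),\ \ell'\in\lambda(v),\ uv\in E(T),\ \mathrm{dist}(x,u)<i\}.$$
Let $\mathcal V$ be a family of graphs on subsets of $\Lambda$ that is closed under subgraphs and whose members are properly coloured by $c$. Define
$$X(T)=\{\lambda:\ R_3(\lambda,x)\in\mathcal V\text{ and }R_4(\lambda,x)\text{ is bipartite, for all }x\}.$$
This set is down-closed. It is empty unless $T$ is locally bipartite.

**Lemma 3.** There is a finite graph $H$ with $\chi(H)\le q$ such that $\mathrm{Hom}(T,H)\simeq X(T)$ for all $T$.

*Proof.* The vertices of $H$ are the tuples $(\ell;E_1,\dots,E_4)$, where $\ell\in\Lambda$, the $E_i$ are edge sets on $\Lambda$, $E_3\in\mathcal V$, and $E_4$ is bipartite. Two tuples are adjacent when
$$c(\ell)\ne c(\ell'),\qquad \ell\ell'\in E_1\cap E_1',\qquad E_i\subseteq E'_{i+1}\ \text{ and }\ E_i'\subseteq E_{i+1}\quad(i\le3).$$
Then $c$ colours $H$ properly.

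Given $\lambda$, put $S_1(x,\ell)=\{\ell\ell':\ell'\in\lambda(y),\ y\sim x\}$, and $S_i(x,\ell)=R_i(\lambda,x)$ for $i\ge2$. Then $S_{i+1}(x,\ell)$ is the union of the sets $S_i$ at the neighbours of $(x,\ell)$ in $T_\lambda$.

Let $f(\eta)$ be the multilabelling formed by the first coordinates of $\eta\in\mathrm{Hom}(T,H)$. If $f(\eta)=\lambda$, induction on $i$ gives $E_i\supseteq S_i(x,\ell)$ for each $(\ell;E_1,\dots,E_4)\in\eta(x)$. Hence $f$ maps into $X(T)$.

For $\lambda\in X(T)$, discarding tuples with labels outside $\lambda$ deformation retracts $f^{-1}(X(T)_{\ge\lambda})$ onto $f^{-1}(\lambda)$. Let $\rho_i$ replace every $E_i$ by the corresponding $S_i$. If the first $i-1$ certificates of $\eta$ have already been replaced, then $\eta\cup\rho_i\eta$ is a cell. The homotopies $\eta\le\eta\cup\rho_i\eta\ge\rho_i\eta$, for $i=1,\dots,4$, contract $f^{-1}(\lambda)$ to the cell with all $E_i=S_i$. Apply Lemma 1(a). ∎

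## 3. Proof of Theorem C

Put $k=q-d-1\ge1$. We use Malen's theorem [Ma]: if $T$ is $D$-degenerate, then $\mathrm{Hom}(T,K_q)$ is $(q-D-2)$-connected. This settles the case where $T$ is not $d$-regular.

Suppose $T$ is $d$-regular and $\mathrm{Hom}(T,K_q)$ is not $k$-connected. We show that $T\cong K_{d+1}\times K_2$.

Fix any vertex $v$. Let $Y_v\subseteq\mathrm{Hom}(T-v,K_q)$ consist of the cells in which some colour is absent from $N(v)$. Restriction gives $\mathrm{Hom}(T,K_q)\simeq Y_v$ by Lemma 1(a), since each upper fibre deformation retracts to a simplex. (This is a lemma of Csorba; see [Ma].)

Cells outside $Y_v$ have dimension at least $q-d=k+1$. Call those of dimension exactly $k+1$ *critical*. In a critical cell the sets on $N(v)$ partition $[q]$, and all other sets are singletons. Call a critical cell $\eta$ *essential* if $\partial\eta\hookrightarrow Y_v$ is not null-homotopic.

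An essential cell exists. Otherwise $Y_v$ would be a retract of its union with the $(k+1)$-skeleton of $\mathrm{Hom}(T-v,K_q)$, and this union is $k$-connected by Malen's theorem. We also have:

$(*)$ *A $(k+2)$-cell with an essential facet $\eta$ has a second essential facet.*

Indeed, its other facets form a ball with boundary $\partial\eta$. If none were essential, we could map this ball into $Y_v$, fixing its $k$-skeleton.

**Moving colours within $N(v)$.** Let $\eta$ be essential and $x\in N(v)$. Let $L_x$ be the set of colours absent from $N(x)-v$. Since $T$ is triangle-free, these $d-1$ vertices carry singletons, so $|L_x|\ge k+2$.

Suppose $i\in L_x\setminus\eta(x)$, and let $x'\in N(v)$ be the vertex carrying $i$. Adding $i$ to $\eta(x)$ gives a $(k+2)$-cell. Apart from $\eta$, its only possible critical facet is obtained by removing $i$ from $x'$. By $(*)$, we have $|\eta(x')|>1$, and moving $i$ from $x'$ to $x$ gives another essential cell. This has two consequences.

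1. If $\eta$ is essential, $x\ne x'$ lie in $N(v)$, and $\eta(x')=\{i\}$, then some vertex of $N(x)-v$ has colour $i$.
2. For each $u\in N(v)$, repeated moves give an essential cell with $|\eta(u)|=k+2$ and all other sets singletons.

**Counting common neighbours.** Take $\eta$ as in (2), and let $x\in N(v)-u$. Let $i$ be one of the $d-2$ colours on $N(v)\setminus\{u,x\}$. We claim that $x$ and $u$ have a common neighbour of colour $i$.

Let $w\in N(x)-v$ have colour $i$, and suppose $w\not\sim u$. Then $w\notin N(v)$, and all its neighbours carry singletons. Since $q\ge d+2$, we can give $w$ another colour. By $(*)$, applied to the cell in which $w$ has both colours, the result is essential. If the claim failed, we could remove $i$ from $N(x)-v$ in this way, contradicting (1).

Counting $v$, the vertices $u$ and $x$ therefore have at least $d-1$ common neighbours. By (1), $u$ also has a neighbour with the colour of $x$, and that vertex is not adjacent to $x$. Since $v$ was arbitrary, any two vertices at distance two have exactly $d-1$ common neighbours.

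Counting paths of length two, each vertex has exactly $d$ vertices at distance two. Let $Z$ consist of $v$ and its $d$ such vertices. Any two members of $Z$ have a common neighbour in $N(v)$, because $2(d-1)>d$. So $Z$ is independent and closed under steps of length two. As $T$ is connected, it is a $d$-regular bipartite graph with a side of size $d+1$. Hence $T\cong K_{d+1}\times K_2$. ∎

## 4. Proof of Theorem A

Let $q=d+k+1$. In a properly coloured graph, call a $(d+1)$-crown *tight* if $x_i$ and $y_i$ have the same colour for every $i$. Colour-preserving homomorphisms send tight crowns to tight crowns.

Take $\Lambda=[q]\times[N]$, with $c$ the first coordinate and $N$ large in terms of $d$ and $k$. Let $\mathcal V$ consist of the properly coloured graphs with no tight crown. By Lemma 3, it suffices to show that $X(T)$ is $k$-connected when $T$ is locally bipartite and $\Delta(T)\le d$.

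Let $F\subseteq\mathrm{Hom}(T,K_q)$ consist of the cells $\eta$ for which $T_\eta$ has no tight crown.

**$F$ is $k$-connected.** If $T\not\cong K_{d+1}\times K_2$, then $T$ has no $(d+1)$-crown, since it is connected and $\Delta(T)\le d$. So $F=\mathrm{Hom}(T,K_q)$, and Theorem C applies.

If $T$ is the crown with pairs $(x_i,y_i)$, then $F=\bigcup_i\mathrm{Hom}(T+x_iy_i,K_q)$. Every intersection of these subcomplexes is $\mathrm{Hom}(T',K_q)$ for a graph $T'$ that folds to an edge. By [BK1], it is homotopy equivalent to $S^{q-2}$, which is $k$-connected. The nerve theorem [Bj] shows that $F$ is $k$-connected.

**The fibres.** Taking colours maps $X(T)$ to $F$, because every edge of a crown has an end within distance two of any given vertex of that crown. By Lemma 1(a), it remains to show that
$$X_\eta=\{\lambda\in X(T):c(\lambda(x))\subseteq\eta(x)\text{ for all }x\}$$
is $k$-connected for each $\eta\in F$.

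We apply Lemma 2. Let $L$ be a system of nonempty lists with $\|L\|\le J$. We may assume $c(L(x))\subseteq\eta(x)$. For each $x$ and $\ell\in L(x)$, greedily choose a new label $\ell^x$ of the same colour. Choose it to differ from every other old or new label placed within distance 8 of $x$. Put $\lambda'(x)=\{\ell^x:\ell\in\lambda(x)\}$, and define $L'$ in the same way.

For $\lambda\in X_\eta[L]$ and $i\le4$, sending $\ell^x$ to $\ell$ gives a colour-preserving homomorphism $R_i(\lambda\cup\lambda',z)\to R_i(\lambda,z)$. So $\lambda\cup\lambda'\in X_\eta$.

Sending $\ell^x$ to $(x,c(\ell))$ maps $R_i(L',z)$ into $T_\eta$. The image is bipartite, since $T$ is locally bipartite. So $L'\in X_\eta$, and in particular $X_\eta\ne\emptyset$.

The zigzag $\lambda\le\lambda\cup\lambda'\ge\lambda'\le L'$ contracts $X_\eta[L]$ inside $X_\eta[L\cup L']$. Lemma 2 completes the proof. ∎

## 5. Clusters

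The rest of the paper proves Theorem B. Fix $d\ge256$ and $k\ge4d$, and put
$$a=\lfloor d/128\rfloor,\quad t=4a,\quad p=5a,\quad s=d-t+1,\quad s_0=s-2(t+p+1),$$
$$\theta=s_0-t-2=d-26a-3,\qquad e=d-\theta+p=31a+3,$$
$$\delta=\lfloor s+2p/3\rfloor,\qquad q=k+\delta+3.$$
Then $q\le k+d+4-2a/3\le k+\frac{191}{192}d+5$. From $d\ge128a$ and $a\ge2$ we get
$$st\le p\theta,\quad 2\theta>d,\quad s_0-1>e,\quad s+p\ge d,\quad s+e\le\tfrac54d,\quad \max(2e+1,\theta+p)\le\delta.$$

Let $T$ be locally bipartite with $\Delta(T)\le d$. For an $s$-crown $C$ with sides $C^0,C^1$, let $\Omega^i$ be the set of vertices with at least $\theta$ neighbours in $C^{1-i}$. Put $\Omega(C)=\Omega^0\cup\Omega^1$.

Each vertex of $C$ has at most $t$ neighbours outside $C$. Hence $C^i\subseteq\Omega^i$ and $|\Omega^i\setminus C^i|\le st/\theta\le p$. Any two vertices of $\Omega^i$ have a common neighbour. It follows that each vertex of $\Omega^0$ is joined to each vertex of $\Omega^1$ by a walk of length three. So $\Omega^0$ and $\Omega^1$ are disjoint independent sets.

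Choose a maximal family of $s$-crowns whose sets $\Omega(C)$ are pairwise disjoint. Call these sets **clusters**, and call the chosen crowns their **cores**. Form $T^+$ from $T$ by adding all missing edges between the two sides of each cluster.

The graph $T^+$ is triangle-free. A triangle with exactly one added edge would give a closed walk of length five in $T$. A triangle with at least two would give an edge inside a side of a cluster.

In $T^+$, a core vertex has at most $t+p$ neighbours outside its core. Any cluster vertex has at most $e$ neighbours outside the core of its cluster. In particular $\Delta(T^+)\le\frac54d$.

For graphs $R\subseteq\Phi$ on the same vertex set, a **bad crown** of $(R,\Phi)$ is an $s$-crown of $\Phi$ some $s_0$ of whose pairs form a crown of $R$.

Let $G$ be a blow-up of $T$, and $G^+$ the same blow-up of $T^+$. The clusters of $G$ are the preimages of those of $T$. A graph $\Gamma$ with $G\subseteq\Gamma\subseteq G^+$ is **admissible** if $(G,\Gamma)$ has no bad crown.

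**Lemma 4.** Let $G\subseteq\Gamma\subseteq G^+$.

(a) Every bad crown of $(G,\Gamma)$ lies in one cluster. In particular, $G^+$ is admissible.

(b) Every $s$-crown of $\Gamma$ lying over $2s$ distinct vertices of $T$ is bad.

*Proof.* Suppose a crown $K$ of $T$, of size at least $s_0$, meets a core $C$. A common vertex has at most $t$ neighbours outside $C$. So the opposite side of $K$ has at least $s_0-1-t=\theta+1$ vertices in one side of $C$. Repeating this with one of those vertices gives:

$(\dagger)$ each side of $K$ has at least $\theta+1$ vertices in one side of $C$.

In particular $K\subseteq\Omega(C)$. For any $s$-crown $K$ of $T$, maximality says that $\Omega(K)$ meets a cluster $\Omega(C)$. Since $2\theta>d$, the crown $K$ meets $C$. So every $s$-crown of $T$ lies in a cluster.

(a) Let $K$ be bad, with subcrown $K_0$ in $G$. If $K$ uses no added edge, it projects to an $s$-crown of $T$, and we are done.

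Otherwise some vertex of $K$ lies in a cluster $\Omega(C)$. It is adjacent to at least $s_0-1>e$ vertices of $K_0$, and these lie over distinct vertices of $T$. So the projection of $K_0$ meets $C$. By $(\dagger)$, every $z\in K$ has $\Gamma$-neighbours over $\theta$ distinct vertices in one side of $C$. If one of these edges was added, then $z$ lies in this cluster. If none was, then $z$ lies in it by the definition of $\Omega(C)$.

A cluster is complete bipartite in $G^+$, so it contains no $s$-crown of $G^+$.

(b) If the crown uses no added edge, it is bad. Otherwise it meets a cluster, and since $s-1>e$ it has a vertex over the core. All but at most $t+p+1$ vertices of the opposite side then lie over the core, and hence the same holds for the first side.

So at least $s_0$ pairs lie entirely over the core. Being nonadjacent, they lie over pairs of the core crown. They therefore form a crown of $G$. ∎

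## 6. Colouring complexes of admissible graphs

For a graph $D$, let $A(D)$ be the augmented chain complex of its independence complex, graded by the cardinality of independent sets. It is exact if $D$ has an isolated vertex. For each vertex $w$ there is an exact sequence
$$0\to A(D-w)\to A(D)\to A(D-N[w])[1]\to0,$$
where $[1]$ raises degrees by one.

Let $b(D)$ be the largest degree in which the dual of $A(D)$ has nonzero cohomology, or $-\infty$ if there is none. Then
$$b(D)\le\max\{b(D-w),\,1+b(D-N[w])\}.\tag{1}$$

The following facts are standard consequences of this sequence. Part (iii) is Meshulam's domination bound [Me].

**Lemma 5.**

(i) $b(D)\le(|V(D)|+\nu)/3$, where $\nu$ is the largest size of an induced matching in $D$.

(ii) $b(D)$ is at most the size of any vertex cover.

(iii) If $H_h(A(D))\ne0$, then $V(D)$ is covered by the neighbourhoods of at most $2h$ vertices.

*Proof.* For (i), apply (1) to a vertex of degree at least two and use induction. If no such vertex exists, then either $D$ has an isolated vertex, or $D$ is a matching and $b(D)\le\nu=|V(D)|/2$. For (ii), apply (1) to the vertices of the cover.

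For (iii), the empty graph is trivial. Otherwise choose a vertex $u$ and delete its neighbours $w_1,w_2,\dots$ in turn. The last graph has an isolated vertex. So for some $i$, the graph $D-\{w_1,\dots,w_{i-1}\}-N[w_i]$ has homology in degree $h-1$. The removed vertices lie in $N(u)\cup N(w_i)$, and induction applies. ∎

**Proposition 6.** Let $G$ be a blow-up of $T$ with $|V(G)|=|V(T)|+m$, and let $\Gamma$ be admissible. Then $\mathrm{Hom}(\Gamma,K_q)$ is $(k-m)$-acyclic.

*Proof.* We may assume $m\le k+1$. Write $V=V(\Gamma)$ and $A_S=A(\Gamma[S])$.

*Step 1: reduction to bicliques.* Form the double complex $\bigoplus_{S\subseteq V}A_S^{\otimes q}$. An element of internal degree $i$ has total degree $i-|S|$. The second differential is the signed sum of the inclusions $A_S^{\otimes q}\to A_{S\cup\{w\}}^{\otimes q}$.

A basis consists of the tuples $(S;I_1,\dots,I_q)$, where each $I_j\subseteq S$ is independent. The tuples with $\bigcup I_j\ne V$ span a subcomplex. This subcomplex is exact, because for fixed $(I_j)$ the second differential gives the augmented cochain complex of a nonempty simplex. The quotient is the cellular chain complex of $\mathrm{Hom}(\Gamma,K_q)$, via $\eta(x)=\{j:x\in I_j\}$.

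Use the spectral sequence that takes internal homology first. There are three kinds of sets $S$.

- The empty set contributes $\mathbb Z$ in degree zero.
- Call $S$ a *biclique* if $\Gamma[S]$ is complete bipartite with both sides nonempty. Then the homology of $A_S$ is $\mathbb Z$ in degree one. Inclusions of bicliques induce isomorphisms.
- For any other $S$, the independence complex is connected, since $\Gamma$ is triangle-free. So the first nonzero homology of $A_S$, if any, has degree $h\ge2$.

In the third case, Lemma 5(iii) gives $|S|\le\frac52dh+m$. Such a set contributes only in internal degrees at least $qh\ge 2q$, and in total degrees at least
$$qh-\tfrac52dh-m\ \ge\ 2q-5d-m\ >\ k-m.$$

The row of internal degree $q$ is thus a complex $B$ with one generator for each biclique. We show below that $B$ is exact where $|S|>\delta+2+m$. It then contributes only in total degrees at least $q-\delta-2-m=k+1-m$.

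Consequently, the only possible $E^2$ term in total degrees at most $k-m$ is the $\mathbb Z$ at $S=\emptyset$. That term survives, since total degree $-1$ vanishes. This gives the proposition.

*Step 2: the biclique complex.* Order $V$ with the vertices outside all clusters first. Filter $B$ by the sum of the positions of the least vertices $x,y$ of the two sides of a biclique. For an edge $xy$ of $\Gamma$, put
$$U_1=\{z\in N_\Gamma(y):z>x\},\qquad U_2=\{z\in N_\Gamma(x):z>y\}.$$
Let $D$ be the bipartite graph of nonedges of $\Gamma$ between $U_1$ and $U_2$. The graded summand belonging to $xy$ is the dual of $A(D)$, with $|S|$ equal to the degree plus two. So we need $b(D)\le\delta+m$.

Choose one vertex of $G$ over each vertex of $T$, and apply (1) to the other $m$ vertices. It then suffices to prove $b(D')\le\delta$ for every induced subgraph $D'$ of $D$ on chosen vertices. We keep the names $U_1,U_2$ for the sides of $D'$.

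Suppose $x$ and $z\in U_1$ lie in different clusters. They have at most $2e$ chosen common neighbours, since each such neighbour lies outside at least one of the two cores. These common neighbours contain a vertex cover of $D'-N_{D'}[z]$. By (1), Lemma 5(ii) and $2e+1\le\delta$, we may delete $z$. The same applies to $y$ and $U_2$.

After all such deletions there are three cases.

- Neither $x$ nor $y$ lies in a cluster. Then $|U_1|,|U_2|\le d\le s+p$.
- Both lie in clusters. By the ordering and the deletions, $U_1$ lies in the cluster of $x$. It is independent in $G^+$, so it lies in one side. Hence $|U_1|\le s+p$, and likewise $|U_2|\le s+p$.
- Exactly one lies in a cluster, say $y$. Then $U_2$ lies in one side of that cluster and consists of $G$-neighbours of the outside vertex $x$. Hence $|U_2|<\theta+p\le\delta$.

In the third case, Lemma 5(ii) finishes the proof. In the first two, $D'$ has no induced matching of size $s$, by Lemma 4(b). Lemma 5(i) gives
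$$b(D')\le\left\lfloor\frac{2(s+p)+s}{3}\right\rfloor=\delta.\qquad∎$$

## 7. Proof of Theorem B

### 7.1 The labels

Let $n_0$ bound the size of a ball of radius 12 in graphs of maximum degree $d+k+1$. Put $M=5Jn_0$, with $J$ from Lemma 2.

Choose a finite set $\Lambda$, a map $c:\Lambda\to[q]$, and a graph $\Phi_\tau$ on each subset $\tau\subseteq\Lambda$, with the following property.

**Extension property.** Let $\sigma\subseteq\Lambda$ with $|\sigma|\le M$. Prescribe a colour, and a graph on $\tau\cup\{*\}$ for every $\tau\subseteq\sigma$. Then some $\ell\notin\sigma$ has that colour and realizes all those graphs as the graphs $\Phi_{\tau\cup\{\ell\}}$.

Independent uniform choices have this property with positive probability when $\Lambda$ is large. Indeed, the number of prescriptions is polynomial in $|\Lambda|$. For each prescription, the candidates $\ell$ succeed independently, with probability bounded below in terms of $M$ and $q$.

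Let $\mathcal V$ consist of the graphs $R$ such that, for all $\tau'\subseteq\tau\subseteq V(R)$:

- **(V1)** $R[\tau]\subseteq\Phi_\tau$, and $c$ properly colours $\Phi_\tau$;
- **(V2)** $\Phi_\tau[\tau']\subseteq\Phi_{\tau'}$;
- **(V3)** $(R[\tau],\Phi_\tau)$ has no bad crown.

This family is closed under subgraphs and depends only on $d$ and $k$. By Lemma 3, it remains to prove that $X(T)$ is $k$-connected for the graph $T$ of Section 5.

Let $G$ be a blow-up of $T$ and let $\Gamma$ be admissible. Write $\lambda(\Omega)=\bigcup_{u\in\Omega}\lambda(u)$. Let $X(G;\Gamma)$ consist of those $\lambda\in X(G)$ satisfying
$$\lambda(u)\times\lambda(v)\subseteq E(\Phi_{\lambda(\Omega)})\quad\text{for every cluster }\Omega\text{ and every edge }uv\text{ of }\Gamma[\Omega].\tag{2}$$
For $x\in\Omega$, the graph $R_3(\lambda,x)$ contains all labels on $\Omega$, and all label edges coming from $G[\Omega]$. So (V2) shows that $X(G;\Gamma)$ is down-closed. By (V1), taking colours gives a map $X(G;\Gamma)\to\mathrm{Hom}(\Gamma,K_q)$.

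### 7.2 The fibres of the colour map

**Lemma 7.** Suppose $|V(G)|\le|V(T)|+k+1$. For each $\eta\in\mathrm{Hom}(\Gamma,K_q)$, the set $X_\eta$ of all $\lambda\in X(G;\Gamma)$ with colours in $\eta$ is $k$-connected.

*Proof.* We apply Lemma 2. Let $L$ be a system of nonempty lists with colours in $\eta$ and $\|L\|\le J$. For $\tau\subseteq V(G_L)$, define four graphs on $\tau$. Here $\tau\cap\Omega$ denotes the part of $\tau$ over $\Omega$.

- $\Psi^0_\tau$ is the pullback of $\Phi_\sigma$, where $\sigma$ is the set of labels occurring in $\tau$.
- $\Psi^1_\tau$ is $G_L[\tau]$ together with the edges of $\Psi^0_\tau$ that join the two sides of a cluster.
- $\Psi^2_\tau$ is $G_L[\tau]$ together with, for each cluster $\Omega$, the edges of $\Psi^0_{\tau\cap\Omega}$ that join its two sides.
- $\Psi^3_\tau$ is the pullback of $\Gamma$.

The family $\Psi^3$ satisfies (V1)–(V3) for all $\tau$, with $G_L$ in place of $R$. This holds because $\Gamma$ is admissible and $\eta\in\mathrm{Hom}(\Gamma,K_q)$.

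Now let $\lambda\in X_\eta[L]$, and consider sets $\tau\subseteq V(G_\lambda)$ over the ball of radius three about a vertex $z$. Since $G$ is locally bipartite, every edge in this ball contributes to $R_3(\lambda,z)$. So $\Psi^0$ satisfies (V1)–(V3) on these sets. By (V1), (V2) and (2),
$$\Psi^0_\tau\supseteq\Psi^1_\tau\subseteq\Psi^2_\tau\supseteq\Psi^3_\tau.\tag{3}$$

The families $\Psi^1$ and $\Psi^2$ inherit (V1) and (V2) from $\Psi^0$. They also satisfy (V3). By Lemma 4(a), a bad crown would lie in one cluster $\Omega$. Between the sides of $\Omega$, these two graphs agree with $\Psi^0_\tau$ and $\Psi^0_{\tau\cap\Omega}$ respectively, and neither of those has a bad crown.

Finally, if $\tau$ lies over a single cluster, then $\Psi^1_\tau=\Psi^2_\tau$. So in that case all four graphs contain $\Psi^3_\tau$.

We now realize these graphs by new labels. For each $x$, each $\ell\in L(x)$ and each *layer* $i\in\{0,1,2,3\}$, choose a label $\ell^{x,i}$ of colour $c(\ell)$. It must differ from every other old or new label placed within distance 12 of $x$. For each set $\sigma$ of labels placed in a common ball of radius three, we require the following.

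- If $\sigma$ contains only old labels and layer 0 labels, then $\Phi_\sigma$ is the pullback of $\Phi_{\pi(\sigma)}$. Here $\pi$ sends $\ell^{x,0}$ to $\ell$ and fixes old labels.
- If $\sigma$ lies in layer $i$, then $\Phi_\sigma$ is the pullback of $\Psi^i_\tau$, where $\tau$ is the image of $\sigma$ in $V(G_L)$.
- If $\sigma$ lies in layers $i$ and $i+1$ and meets both, then $\Phi_\sigma$ is the pullback of $\Psi^j_\tau$, where $j$ is the odd member of $\{i,i+1\}$.

The first two rules agree on layer 0. The extension property lets us choose the labels one at a time. The requirements on a label at $x$ involve only labels placed within distance six of $x$. Each new label occurs only once there, so the requirements are unambiguous.

Write $\lambda^i(x)=\{\ell^{x,i}:\ell\in\lambda(x)\}$, and define $L^3$ in the same way. The multilabelling $\lambda\cup\lambda^0$ lies in $X_\eta$, because all the conditions pull back along $\pi$.

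The multilabellings $\lambda^i\cup\lambda^{i+1}$ and $L^3$ also lie in $X_\eta$. Their graphs $R_4$ are bipartite, since mapping each label to its position is a homomorphism onto a bipartite subgraph of $G$. Conditions (V1), (V3) and (2) follow from the properties of the $\Psi^i$ established above. For (V2), note also that by (3) a set meeting two layers receives the smaller of their two graphs.

In particular $X_\eta\neq\emptyset$. The zigzag
$$\lambda\le\lambda\cup\lambda^0\ge\lambda^0\le\lambda^0\cup\lambda^1\ge\lambda^1\le\lambda^1\cup\lambda^2\ge\lambda^2\le\lambda^2\cup\lambda^3\ge\lambda^3\le L^3$$
contracts $X_\eta[L]$ using lists of size at most $5\|L\|$. Apply Lemma 2. ∎

### 7.3 Assembling the pieces

Order the admissible graphs on a blow-up $G$ by reverse inclusion. This poset is contractible, since $G^+$ is its least element. Let
$$Y(G)=\{(\Gamma,\lambda):\Gamma\text{ admissible},\ \lambda\in X(G;\Gamma)\},$$
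with the product order. The lower fibre over $\Gamma$ deformation retracts onto $X(G;\Gamma)$ by $(\Gamma',\lambda)\mapsto(\Gamma,\lambda)$.

Put $m=|V(G)|-|V(T)|$. Lemma 7, Proposition 6 and Lemma 1(a) give
$$Y(G)\text{ is }(k-m)\text{-acyclic whenever }m\le k+1.\tag{4}$$
If $m=0$, each $\mathrm{Hom}(\Gamma,K_q)$ is also simply connected by [CK], since $q\ge\frac54d+3$. The same fibre argument then shows that $Y(G)$ is simply connected.

Let $Q$ be the contractible poset of all multilabellings of $T$ by $\Lambda$. For $\beta\le\beta'$ in $Q$, restriction maps $Y(T_{\beta'})$ to $Y(T_\beta)$; condition (2) is preserved by (V2). Let $Y$ be the poset of pairs $(\beta,y)$ with $y\in Y(T_\beta)$, ordered by
$$(\beta,y)\le(\beta',y')\iff\beta\le\beta'\ \text{ and }\ y\le y'|_{T_\beta}.$$

**$Y$ is $k$-connected.** The upper fibre of $Y\to Q$ over $\beta$ deformation retracts onto $Y(T_\beta)$ by restriction. Also $Q_{<\beta}\cong S^{m-1}$, where $m=\dim\beta$. By Lemma 1(b), it suffices to show that $S^{m-1}*Y(T_\beta)$ is $k$-connected.

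If $m\ge k+2$, the sphere itself is $k$-connected, and so is the join. If $m\le k+1$, the join is $k$-acyclic by (4). It is also simply connected:

- for $m=0$, this was shown above;
- for $m=1$, it is the suspension of a connected space;
- for $m\ge2$, it is the join of a connected space with a nonempty one.

The Hurewicz theorem now applies.

**$X(T)$ is a retract of $Y$.** For $\lambda\in X(T)$, let $\hat\lambda$ give the vertex $(x,\ell)$ of $T_\lambda$ the single label $\ell$. Form $\Gamma_\lambda$ from $T_\lambda$ by joining $(u,\ell)$ and $(v,\ell')$ whenever $u,v$ lie on opposite sides of a cluster $\Omega$ and $\ell\ell'\in E(\Phi_{\lambda(\Omega)})$.

By Lemma 4(a), (V1) and (V3), the graph $\Gamma_\lambda$ is admissible and $\hat\lambda\in X(T_\lambda;\Gamma_\lambda)$. By (V2), the map
$$\iota:X(T)\to Y,\qquad\lambda\mapsto\bigl(\lambda,(\Gamma_\lambda,\hat\lambda)\bigr)$$
preserves order.

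Conversely, given $(\beta,(\Gamma,\lambda))\in Y$, assign to each $x\in V(T)$ the union of the sets $\lambda(x')$ over its copies $x'$ in $T_\beta$. This leaves the graphs $R_3$ and $R_4$ unchanged. It therefore defines an order-preserving map $\rho:Y\to X(T)$, and $\rho\iota=\mathrm{id}$.

Hence $X(T)$ is $k$-connected. The graph $H$ from Lemma 3 is $(d,k)$-flexible, and
$$\chi(H)\le q\le k+\tfrac{191}{192}d+5.\qquad∎$$

## 8. Open questions

Is $\mu(d,0)=d+2$? And how does $\mu(d,k)-k$ grow with $d$ when $k$ is large? By [DS] and Theorem B, it lies between $\lfloor\log_3d\rfloor+3$ and $\frac{191}{192}d+5$.
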